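\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\PP}{\mathcal P}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\depth}{\operatorname{depth}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Cohen--Macaulay Jordan strata\\ and weighted power sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the Cohen--Macaulay algebras among those generated by the weighted power sums $\lambda_1x_1^j+\cdots+\lambda_kx_k^j$, for arbitrary complex weights with no vanishing subsum. As an application, we list the Cohen--Macaulay coincident root loci, and the Cohen--Macaulay Jordan strata and closures of regular Jordan classes for all classical Lie algebras and simply connected classical groups. In all these cases the Cohen--Macaulay property turns out to be equivalent to Serre's condition $(S_2)$.
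\end{abstract}

\section{Introduction}

Jordan classes were defined by Borho and Kraft \cite{BK} for a semisimple Lie algebra $\g$ and by Lusztig \cite{Lu} for a reductive group $G$. The images of their closures in $\g/\!/G$ and $G/\!/G$ are the Jordan strata. The normal strata in $\g/\!/G$ were determined in \cite{Ri,Br,DR}, and those in $G/\!/G$, for $G$ simple, by Carnovale and Esposito \cite{CE}. In a Lie algebra or a simply connected group, the closure of a regular Jordan class is the preimage of a stratum under a flat map. This led to the lists in \cite{Ri,Br,DR,ACE} of the regular Jordan classes whose closure is both normal and Cohen--Macaulay.

Normality is rare: in type $A$ it forces all eigenvalues to have the same multiplicity. Many more strata are Cohen--Macaulay, and deciding which ones has been a problem already for $\mathfrak{gl}_n$. There the strata are the coincident root loci $\{\prod_i(t-x_i)^{\lambda_i}\}$, for $\lambda$ a partition of $n$. Their coordinate rings $R_\lambda$ are generated by the power sums $\sum_i\lambda_ix_i^j$, so they make sense for complex weights $\lambda_i$.

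The algebras with $\lambda=(a^r,b^s)$, where exponents denote repetitions, appeared in the work of Sergeev and Veselov \cite{SV1,SV2} on deformed Calogero--Moser systems. For generic $a/b$ they described $R_\lambda$ by quasi-invariance conditions and computed its Hilbert series. Results of Etingof, Gorsky and Losev \cite{EGL} on rational Cherednik algebras show that $R_\lambda$ is Cohen--Macaulay for $\lambda=(m^r,1^s)$ when $s<m$ or $m=2$. Brookner, Corwin, Etingof and Sam \cite{BCES} raised the classification problem, found obstructions coming from three or four distinct parts, and proved the Cohen--Macaulay property for $(a^r,b^s)$ with $a/b$ generic. Etingof and Rains \cite{ER} proved it for $(a+b,a^r,b^s)$ with $a/b$ generic. A result for generic ratio does not decide the question for a given partition. To the best of our knowledge, the ratios to be excluded were known only in special cases or through computer calculations, and no complete list was available.

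In this paper we solve the classification problem. Assume that no non-empty subsum of $\lambda$ vanishes, as is the case for partitions. Theorem \ref{thm:main} states that $R_\lambda$ is Cohen--Macaulay if and only if $\lambda$ has one of the following forms:
\begin{itemize}
\item $(a^r)$ or $((2b)^r,b^s)$;
\item $(a^r,b^s)$, where $ia\neq jb$ for $1\leq i\leq r$ and $1\leq j\leq s$;
\item $(a+b,a^r,b^s)$, where $r,s\geq1$ and $ia\neq jb$ for $1\leq i\leq r+1$ and $1\leq j\leq s+1$.
\end{itemize}
In all other cases $R_\lambda$ does not even satisfy $(S_2)$. The same list governs the Jordan strata and the closures of regular Jordan classes in types $A$, $B$, $C$ and $D$, for Lie algebras and for simply connected groups (Theorem \ref{thm:strata} and Corollary \ref{cor:regular}). The exceptional types and the non simply connected groups are not treated here.

The main new tool is an explicit resolution of the algebra of quasi-invariants with two weights, which is exact for \emph{every} value of $a/b$. It is dual to a Koszul complex, and its exactness expresses the fact that the jets of solutions of the differential equation $bX'Y=aXY'$ form a complete intersection. The duality we use is the functional realisation of \cite{FS}, and the use of regular sequences to compute Hilbert series of arc spaces goes back at least to \cite{BMS}. We then determine when the quasi-invariants are generated by power sums, by a leading term argument in the spirit of \cite{SV1,SV2}. The passage from $(a^{r+1},b^{s+1})$ to $(a+b,a^r,b^s)$ by restriction to a hyperplane follows \cite{ER}. For the necessary conditions we localise, as in \cite{BCES,CE}, but in a way that also applies at points with several branches.

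\section{Notation, first definitions and motivation}

\subsection{Index of notation}
\noindent
$\lambda=(\lambda_1,\ldots,\lambda_k)$, an admissible weight vector, \S\ref{sec:basic}\\
$p_j$, $m_j$, the weighted power sums and the central moments, \S\ref{sec:basic}\\
$R_\lambda\subset Q_\lambda$, the algebras of power sums and of quasi-invariants, \S\ref{sec:basic}\\
$R^0_\lambda$, the translation invariant part of $R_\lambda$, \S\ref{sec:basic}\\
$X(L)$, $\lambda(L)$, the stratum and the partition attached to a flat $L$, \S\ref{sec:jordan}\\
$R_{r,s}\subset Q_{r,s}\subset A_{r,s}$, the algebras for two weights, \S\ref{sec:resolution}\\
$\PP_{r,s}$, the partitions with at most $r$ parts larger than $s$, \S\ref{sec:resolution}\\
$g_\kappa$, $\gamma_\nu$, products of generators of $R_{r,s}$ and of $R_{r,0}$, \S\ref{sec:generation}

\subsection{Weighted power sums and the main question}\label{sec:basic}

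We work over $\CC$. A vector $\lambda=(\lambda_1,\ldots,\lambda_k)\in\CC^k$ is called \emph{admissible} if $\sum_{i\in I}\lambda_i\neq0$ for every non-empty set $I$ of indices. Its entries are called weights. For admissible $\lambda$ we set
\[
p_j=\sum_{i=1}^k\lambda_ix_i^j,\qquad R_\lambda=\CC[p_1,p_2,\ldots]\subset\CC[x_1,\ldots,x_k].
\]
Rescaling $\lambda$ does not change $R_\lambda$. By the Vandermonde determinant, the origin is the only common zero of $p_1,\ldots,p_k$. Hence $\CC[x]$ is finite over $\CC[p_1,\ldots,p_k]$, and $R_\lambda$ is a finitely generated graded domain of dimension $k$. Two points $\xi,\xi'\in\CC^k$ have the same image under the finite surjection $\CC^k\to\Spec R_\lambda$ if and only if the weighted divisors $\sum\lambda_i[\xi_i]$ and $\sum\lambda_i[\xi_i']$ agree. We identify the closed points of $\Spec R_\lambda$ with these divisors. Our question is the following.
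\begin{center}
\emph{For which admissible $\lambda$ is $R_\lambda$ Cohen--Macaulay?}
\end{center}

Let $|\lambda|=\sum\lambda_i$ and $m_j=|\lambda|^{-1}\sum_i\lambda_i(x_i-p_1/|\lambda|)^j$. Then $R_\lambda$ is a polynomial ring in $p_1$ over $R_\lambda^0=\CC[m_2,m_3,\ldots]$. The latter consists of the elements of $R_\lambda$ that are invariant under simultaneous translation of the variables. Let $S_\lambda$ be the group of permutations of the indices that preserve $\lambda$.

\begin{definition}
The algebra $Q_\lambda$ consists of the $S_\lambda$-invariant polynomials $f\in\CC[x]$ satisfying, for all $i\neq j$:
\begin{enumerate}[label=\textup{(Q\arabic*)}]
\item $\lambda_j\partial_if=\lambda_i\partial_jf$ on the hyperplane $x_i=x_j$;
\item if $\lambda_i+\lambda_j=\lambda_l$, the restriction of $f$ to $x_i=x_j$ is invariant under the exchange of the common value of $x_i,x_j$ with $x_l$.
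\end{enumerate}
\end{definition}

Condition (Q1) is automatic when $\lambda_i=\lambda_j$. The power sums satisfy all these conditions, so $R_\lambda\subset Q_\lambda$. Moreover, each condition asks that $f$ lie in the kernel of an $R_\lambda$-linear map.

\subsection{Main motivation: Jordan strata}\label{sec:jordan}

Let $G$ be a simply connected simple group of classical type, with Lie algebra $\g$, maximal torus $T$, Cartan subalgebra $\h$ and Weyl group $W$. Let $\mathcal G$ be either $\g$ or $G$. By \cite[\S2.4]{CE}, the Jordan strata in $\mathcal G/\!/G$ are the images $X(L)$ of the complexified flats $L\subset\h$ of the arrangement of the finite Weyl group if $\mathcal G=\g$, and of the affine Weyl group if $\mathcal G=G$. Thus $\CC[X(L)]$ is the algebra of restrictions to $L$ of $\CC[\h]^W$, respectively of $\CC[T]^W$ pulled back along $\exp(2\pi i-)$.

Let $v_1,\ldots,v_n$ be the standard coordinates on $\h$. In type $A_{n-1}$, each $v_j$ has on $L$ the form $t_i+c$, where the parameters $t_1,\ldots,t_k$ are subject only to the relation $\sum v_j=0$. In types $B_n$, $C_n$ and $D_n$, each $v_j$ is either constant on $L$ or of the form $\pm t_i+c$, with $t_1,\ldots,t_k$ independent. Here $c=0$ if $\mathcal G=\g$ and $c\in\ZZ$ if $\mathcal G=G$. We denote by $\lambda_i$ the number of coordinates attached to $t_i$ and set $\lambda(L)=(\lambda_1,\ldots,\lambda_k)$.

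In type $A$, the partition $\lambda(L)$ lists the multiplicities of the eigenvalues of an element in the corresponding Jordan class. In the other types it lists the multiplicities of those pairs of opposite, or inverse, eigenvalues that vary along the class.

\section{Local geometry of the strata}

In this section $\lambda$ is admissible. We compare $R_\lambda$ and $Q_\lambda$ in codimension $1$, and we show that the equality $R_\lambda=Q_\lambda$ gives information on the subvectors of $\lambda$.

Let $D$ be a point of $\Spec R_\lambda$. The completion at $D$ of the $R_\lambda$-module $\CC[x]$ is $\prod_\xi\CC[[x-\xi]]$, where $\xi$ runs through the fibre of $D$. Since completion is exact, $\widehat Q_D$ consists of the $S_\lambda$-invariant families $(f_\xi)$ satisfying (Q1) and (Q2), and $\widehat R_D$ is the closure of $R_\lambda$.

By admissibility, the support of $D$ is the set of coordinates of any $\xi$ in the fibre. For $z$ in this support and $j\geq1$, the family
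\begin{equation}\label{eq:local}
p_{z,j}=\Big(\sum_{i\,:\,\xi_i=z}\lambda_i(x_i-z)^j\Big)_\xi
\end{equation}
lies in $\widehat R_D$. Indeed, it is a limit of elements $\sum_i\lambda_i\varphi(x_i)$, where the polynomial $\varphi$ agrees to high order with $(t-z)^j$ at $z$ and with $0$ at the other points of the support.

\begin{proposition}\label{prop:S2}
The module $Q_\lambda/R_\lambda$ is supported in codimension at least $2$. Hence, if $R_\lambda$ satisfies $(S_2)$, then $R_\lambda=Q_\lambda$.
\end{proposition}
\begin{proof}
It suffices to prove that $\widehat R_D=\widehat Q_D$ when the support of $D$ has at least $k-1$ points. If it has $k$ points, the fibre is a single free $S_\lambda$-orbit and the $p_{z,1}$ are coordinates at each of its points, so the claim holds.

Assume it has $k-1$ points. Each $\xi$ in the fibre has exactly one coincidence $\xi_i=\xi_j$. Put $\alpha=\lambda_i$ and $\beta=\lambda_j$. If another point of the fibre gives the weights $\alpha',\beta'$, comparison of the coefficients of $D$ yields the equality of multisets $\{\alpha,\beta,\alpha'+\beta'\}=\{\alpha',\beta',\alpha+\beta\}$. As the weights are non-zero, this forces $\alpha+\beta=\alpha'+\beta'$ and $\{\alpha,\beta\}=\{\alpha',\beta'\}$. Therefore the $S_\lambda$-orbits in the fibre correspond to the points $z$ with coefficient $\alpha+\beta$ in $D$, where $z$ is the position of the coincidence.

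The functions $c=(p_{w,1})_w$ and $\delta=x_i-x_j$ are coordinates at $\xi$. An element of $\widehat Q_D$ is then a family of series $f_z(c,\delta)$, one for each orbit, subject to the following conditions. Each $f_z$ has no term linear in $\delta$, and it is even in $\delta$ if $\alpha=\beta$. In addition, $f_z(c,0)$ is independent of $z$.

Now $\widehat R_D$ contains the functions $c$. By \eqref{eq:local} it also contains the second and third central moments of the variables near $z$. They vanish on all orbits but the one indexed by $z$, where they are non-zero multiples of $\delta^2$ and $(\beta-\alpha)\delta^3$. These elements generate $\widehat Q_D$ topologically, so $\widehat R_D=\widehat Q_D$.

For the last statement, let $\mathfrak p$ be a minimal prime in the support of $Q_\lambda/R_\lambda$. Since $Q_\lambda$ is torsion-free, $(Q_\lambda/R_\lambda)_{\mathfrak p}$ embeds in the local cohomology $H^1_{\mathfrak p}((R_\lambda)_{\mathfrak p})$, which vanishes under $(S_2)$.
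\end{proof}

\begin{lemma}\label{lem:descent}
Assume $R_\lambda=Q_\lambda$, and let $\mu=(\lambda_i)_{i\in I}$ be a non-empty subvector. Let $f\in Q_\mu$ vanish on the hyperplane $x_i=x_j$ whenever $i\neq j$ lie in $I$ and $\lambda_i+\lambda_j=\lambda_l$ for some $l\notin I$. Then $f\in R_\mu$.
\end{lemma}
\begin{proof}
Choose $\xi$ with $\xi_i=0$ for $i\in I$ and with the other coordinates distinct and non-zero. Let $D$ be its image. The stabiliser of $\xi$ in $S_\lambda$ is $S_\mu$. Hence there is an $S_\lambda$-invariant family on the fibre of $D$ that equals $f$ at $\xi$ and is zero outside $S_\lambda\xi$. It clearly satisfies (Q1).

It is enough to check (Q2) at $\xi$, so let $i,j\in I$ and $\lambda_i+\lambda_j=\lambda_l$. If $l\in I$, the exchange fixes $\xi$, and the condition holds because $f\in Q_\mu$. If $l\notin I$, the exchange moves $\xi$ to a point with a repeated non-zero coordinate. Such a point is not in $S_\lambda\xi$, so both sides of the condition are zero.

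The family thus lies in $\widehat Q_D=\widehat R_D$, and $f$ is a limit in $\CC[[x-\xi]]$ of elements of $R_\lambda$. Setting $x_l=\xi_l$ for $l\notin I$ maps $R_\lambda$ into $R_\mu$ and fixes $f$. So $f$ lies in the closure of $R_\mu$ in $\CC[[x_i:i\in I]]$. As $R_\mu$ is graded, $f\in R_\mu$.
\end{proof}

\section{A resolution of the quasi-invariants}\label{sec:resolution}

In this section and the next, $a$ and $b$ are arbitrary non-zero complex numbers and $r,s\geq0$. We set $A_{r,s}=\CC[x_1,\ldots,x_r,y_1,\ldots,y_s]^{S_r\times S_s}$. We denote by $R_{r,s}$ its subalgebra generated by the power sums $p_j=a\sum x_i^j+b\sum y_i^j$, and we set
\[
Q_{r,s}=\{f\in A_{r,s}:\ (b\partial_{x_1}-a\partial_{y_1})f=0\text{ on }x_1=y_1\},
\]
with no condition if $rs=0$. Condition (Q2) is not imposed here. We have $R_{r,s}\subset Q_{r,s}$.

For $0\leq m\leq\min(r,s)$, let $C^m$ be the space of polynomials that are alternating in $t_1,\ldots,t_m$, symmetric in $r-m$ variables $\mathbf x$ and symmetric in $s-m$ variables $\mathbf y$. We define $d\colon C^m\to C^{m+1}$ by
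\[
df=\sum_{i=1}^{m+1}(-1)^{i-1}\Big[(b\partial_x-a\partial_y)f(t_1,\ldots,\widehat{t_i},\ldots,t_{m+1};\,x,\mathbf x;\,y,\mathbf y)\Big]_{x=y=t_i}.
\]
The algebra $R_{r,s}$ acts on $C^m$ through the substitution $x_i=y_i=t_i$ for $i\leq m$. The map $d$ is $R_{r,s}$-linear because $b\partial_x-a\partial_y$ kills $ax^j+by^j$ on $x=y$. Note that $C^0=A_{r,s}$ and that the kernel of $d$ on $C^0$ is $Q_{r,s}$.

Let $\mathcal S=\CC[X_0,X_1,\ldots,Y_0,Y_1,\ldots]$, and put $X(t)=\sum X_it^i$ and $Y(t)=\sum Y_it^i$. We define $w_n\in\mathcal S$ by
\[
w(t)=\sum_{n\geq0}w_nt^n=bX'(t)Y(t)-aX(t)Y'(t),
\]
that is, $w_n=\sum_{i+j=n+1}(bi-aj)X_iY_j$.

\begin{lemma}\label{lem:regular}
For every $N$, the quadrics $w_0,\ldots,w_{N-1}$ form a regular sequence in $\CC[X_0,\ldots,X_N,Y_0,\ldots,Y_N]$.
\end{lemma}
\begin{proof}
We show that their zero locus $Z$ has codimension at least $N$. Stratify the affine space by the orders of vanishing $i$ of $X$ and $j$ of $Y$, the order of $0$ being $N+1$. The stratum $(i,j)$ has codimension $i+j$, so we may assume $i+j<N$.

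If $bi\neq aj$, then $w_{i+j-1}=(bi-aj)X_iY_j$ does not vanish on the stratum, which therefore misses $Z$. If $bi=aj$, then on the stratum we have, for $1\leq h\leq N-i-j$,
\[
w_{i+j-1+h}=bh\,X_{i+h}Y_j+(\text{terms involving no }X_l\text{ with }l\geq i+h).
\]
These equations determine $X_{i+1},\ldots,X_{N-j}$ in terms of the other coordinates. Hence they cut out a subset of codimension $N-i-j$ in the stratum.
\end{proof}

Let $\PP_{r,s}$ be the set of partitions with at most $r$ parts larger than $s$. With $(u)_n=\prod_{i=1}^n(1-u^i)$, its generating function is
\[
H_{r,s}(u)=\sum_{\rho=0}^r\frac{u^{\rho(s+1)}}{(u)_\rho\,(u)_s}.
\]

\begin{theorem}\label{thm:Q}
For all non-zero $a$ and $b$, the sequence
\[
0\longrightarrow Q_{r,s}\longrightarrow C^0\overset{d}{\longrightarrow}C^1\overset{d}{\longrightarrow}\cdots\overset{d}{\longrightarrow}C^{\min(r,s)}\longrightarrow0
\]
is exact, and $Q_{r,s}$ has Hilbert series $H_{r,s}(u)$. If $(a^r,b^s)$ is admissible, then $Q_{r,s}$ is Cohen--Macaulay.
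\end{theorem}
\begin{proof}
Consider the Koszul complex $\mathcal K=\mathcal S\otimes\bigwedge(\eta_0,\eta_1,\ldots)$, with $\partial\eta_n=w_n$, and put $\eta(t)=\sum\eta_nt^n$. We give $X_i$, $Y_i$ and $\eta_n$ the bidegrees $(1,0)$, $(0,1)$ and $(1,1)$, and the degrees $i$, $i$ and $n+1$. The differential preserves both gradings. In degree at most $N$, the complex $\mathcal K$ agrees with the Koszul complex of the sequence in Lemma \ref{lem:regular}. So $\mathcal K$ is a resolution of $\mathcal S/(w_n)_{n\geq0}$.

To a functional $\ell$ in the graded dual of the part of $\mathcal K_m$ of bidegree $(r,s)$ we attach the polynomial
\[
\ell\big(\eta(t_1)\cdots\eta(t_m)\,X(x_1)\cdots X(x_{r-m})\,Y(y_1)\cdots Y(y_{s-m})\big).
\]
This identifies the graded dual with $C^m$. Since $\partial\eta(t)=w(t)$, it identifies the transpose of $\partial$ with $d$. This proves exactness, and it shows that $Q_{r,s}$ is the graded dual of the part of $\mathcal S/(w_n)_{n\geq0}$ of bidegree $(r,s)$.

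Write $(z;u)_n=\prod_{i=0}^{n-1}(1-zu^i)$. By the above, the Hilbert series of $Q_{r,s}$ is the coefficient of $z^rv^s$ in $(uzv;u)_\infty/\big((z;u)_\infty(v;u)_\infty\big)$. On the other hand, Euler's identity and the $q$-binomial theorem give
\[
\sum_{r,s}H_{r,s}(u)z^rv^s=\frac1{(1-z)(v;u)_\infty}\sum_{\rho\geq0}\frac{(v;u)_\rho}{(u)_\rho}(uz)^\rho=\frac{(uzv;u)_\infty}{(z;u)_\infty(v;u)_\infty}.
\]

Finally, let $(a^r,b^s)$ be admissible. Then so is $((a+b)^m,a^{r-m},b^{s-m})$, hence $C^m$ is a finite $R_{r,s}$-module. It is free of rank one over the polynomial ring of invariants of $S_m\times S_{r-m}\times S_{s-m}$, so its depth is $r+s-m$. Let $Z^m$ be the kernel of $d$ on $C^m$. The exact sequences $0\to Z^m\to C^m\to Z^{m+1}\to0$ and descending induction give $\depth Z^m\geq r+s-m$. For $m=0$ this is the assertion.
\end{proof}

For $r,s\geq1$ we set $\Pi=\prod_{i,j}(x_i-y_j)$. Clearly $\Pi^2A_{r,s}\subset Q_{r,s}$.

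\begin{lemma}\label{lem:kernel}
Let $r,s\geq1$ and $a+b\neq0$. The kernel of the restriction of $Q_{r,s}$ to the hyperplane $x_1=y_1$ is $\Pi^2A_{r,s}$.
\end{lemma}
\begin{proof}
If $f\in Q_{r,s}$ vanishes on $x_1=y_1$, then so do $(\partial_{x_1}+\partial_{y_1})f$ and $(b\partial_{x_1}-a\partial_{y_1})f$. Hence $f$ is divisible by $(x_1-y_1)^2$, and by symmetry it is divisible by $\Pi^2$.
\end{proof}

\section{Generation by power sums}\label{sec:generation}

In this section we compare $R_{r,s}$ with $Q_{r,s}$. We set $\theta=a/b$ and define $\gamma_j$ and $g_j$ by
\[
\sum_{j\geq0}\gamma_jz^j=\prod_{i=1}^r(1+x_iz)^\theta,\qquad\sum_{j\geq0}g_jz^j=\prod_{i=1}^r(1+x_iz)^\theta\prod_{i=1}^s(1+y_iz).
\]
Taking logarithms shows that the $g_j$ generate $R_{r,s}$. For a partition $\kappa$ we write $g_\kappa=\prod g_{\kappa_i}$ and $\gamma_\kappa=\prod\gamma_{\kappa_i}$. The $g_\kappa$ span $R_{r,s}$. We denote by $e_j$ the elementary symmetric polynomials and by $\deg_y$ the total degree in the variables $y$.

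\begin{lemma}\label{lem:jack}
Consider the polynomials $\gamma_\nu$, where $\nu$ has at most $r$ parts.
\begin{enumerate}[label=(\roman*)]
\item If $i\theta$ is not a positive integer for any $1\leq i\leq r$, they are linearly independent.
\item If $\theta=p/r$, with $p$ and $r$ coprime positive integers, those with $|\nu|=p+r$ are linearly dependent.
\end{enumerate}
\end{lemma}
\begin{proof}
We use the Jack symmetric functions with parameter $-1/\theta$, regarding $\theta$ as an indeterminate \cite[VI.10]{Mac}. The function $P_\nu$ is the monomial symmetric function of shape $\nu$ plus lower terms in the dominance order. The function $(-1)^{|\nu|}\gamma_\nu$ is $b_\nu P_\nu$ plus a combination of the $P_{\nu'}$ with $\nu'>\nu$. Here
\[
b_\nu=\prod_{c\in\nu}\frac{\mathrm{arm}(c)-\theta\,(\mathrm{leg}(c)+1)}{\mathrm{arm}(c)+1-\theta\,\mathrm{leg}(c)}.
\]
The partitions of $n$ with at most $r$ parts form an upper set for dominance. Hence the determinant of the corresponding $\gamma_\nu$, in the monomial basis of the symmetric polynomials of degree $n$ in $r$ variables, is $\pm\prod b_\nu$. All legs occurring in this product are at most $r-1$.

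In case (i) no numerator or denominator vanishes. In case (ii) no denominator vanishes, while the numerator attached to the cell $(1,1)$ of $\nu=(p+1,1^{r-1})$ is zero.
\end{proof}

The polynomial $g_j=\sum_le_l(y)\gamma_{j-l}(x)$ has $y$-degree at most $\min(j,s)$. Its component of that degree is $e_j(y)$ if $j\leq s$, and $e_s(y)\gamma_{j-s}(x)$ if $j\geq s$. Therefore $\deg_yg_\kappa\leq\delta(\kappa):=\sum_i\min(\kappa_i,s)$.

\begin{proposition}\label{prop:basis}
Assume that $i\theta$ is not a positive integer for any $1\leq i\leq r$. Then the $g_\kappa$ with $\kappa\in\PP_{r,s}$ form a basis of $Q_{r,s}$. The $y$-degree of a non-zero combination $\sum c_\kappa g_\kappa$ of them is the largest $\delta(\kappa)$ with $c_\kappa\neq0$.
\end{proposition}
\begin{proof}
Let $\kappa\in\PP_{r,s}$ have $\rho\leq r$ parts larger than $s$. Put $\nu=(\kappa_1-s,\ldots,\kappa_\rho-s)$, and let $\pi$ consist of the remaining parts. The component of $g_\kappa$ of $y$-degree $\delta(\kappa)$ is
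\[
\gamma_\nu(x)\,e_s(y)^\rho\prod_ie_{\pi_i}(y).
\]
The pair $(\nu,\pi)$ determines $\kappa$, and $\nu$ determines $\rho$. So these components are linearly independent, by Lemma \ref{lem:jack}(i) and the algebraic independence of $e_1(y),\ldots,e_s(y)$. This gives the linear independence of the $g_\kappa$ and the formula for the $y$-degree. They span $Q_{r,s}$ because its Hilbert series is $H_{r,s}(u)$, by Theorem \ref{thm:Q}.
\end{proof}

\begin{corollary}\label{cor:generation}
If $ia\neq jb$ for all $1\leq i\leq r$ and $1\leq j\leq s$, then $R_{r,s}=Q_{r,s}$.
\end{corollary}
\begin{proof}
Proposition \ref{prop:basis} applies unless $\theta=p/q$, with $p$ and $q$ coprime positive integers and $q\leq r$. In that case $p>s$ by hypothesis, so it applies after exchanging $(a,r)$ with $(b,s)$.
\end{proof}

We also need to know that, for certain excluded ratios, generation already fails in low degree.

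\begin{lemma}\label{lem:ydegree}
Let $r,s\geq1$ and $\theta=p/r$, with $p$ a positive integer coprime to $r$. If $f\in Q_{r,s}$ is non-zero and vanishes on $x_r=0$, then $\deg_yf\geq rs$.
\end{lemma}
\begin{proof}
Let $M_j(\tau)$ be the set of $h\in A_{j,s}$ such that $x_1(b\partial_{x_1}-a\partial_{y_1})h+\tau h$ vanishes on $x_1=y_1$, with no condition if $j=0$. If $e_j(x)^me_s(y)^lh\in M_j(\tau)$, then $h\in M_j(\tau+bm-al)$.

We construct, for $j=r,r-1,\ldots,0$, a non-zero element $h_j\in M_j(bn_j-a(r-j))$, where $n_j$ is a positive integer. It will satisfy $\deg_yh_j\leq\deg_yf-(r-j)s$, and it will not be divisible by $e_j(x)$ if $j\geq1$. The existence of $h_0$ proves the lemma.

We obtain $h_r$ by dividing $f$ by the largest possible power of $e_r(x)$, which is a positive power. Suppose that $h_j$ is given, with $j\geq1$. The number $\tau=bn_j-a(r-j)$ is non-zero, because $(r-j)\theta$ is not a positive integer. So $h_j$ vanishes on $x_1=y_1=0$. By symmetry, the non-zero polynomial $h_j|_{x_j=0}\in M_{j-1}(\tau)$ is divisible by $e_s(y)$. We divide it by $e_s(y)$ and, if $j>1$, by the largest possible power of $e_{j-1}(x)$. The result is $h_{j-1}$.
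\end{proof}

\begin{proposition}\label{prop:failure}
Let $\theta=p/r$, with $p$ and $r$ coprime positive integers and $p\leq s$. Then $R_{r,s}$ and $Q_{r,s}$ differ in degree $n=rs+r+p$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:jack}(ii) there is a non-trivial relation $\sum c_\nu\gamma_\nu=0$, where $\nu$ runs through the partitions of $p+r$ with at most $r$ parts. Set $\tilde\nu=(s+\nu_1,\ldots,s+\nu_r)$ and $f=\sum c_\nu g_{\tilde\nu}$. We have $\delta(\tilde\nu)=rs$, and the component of $f$ of $y$-degree $rs$ is $e_s(y)^r\sum c_\nu\gamma_\nu=0$. So $\deg_yf<rs$.

Proposition \ref{prop:basis} applies to the pair $(r-1,s)$. It shows that the restriction of $f$ to $x_r=0$ equals that of some $f'=\sum c'_\kappa g_\kappa$, where $|\kappa|=n$ and $\delta(\kappa)<rs$. Then $f-f'$ vanishes on $x_r=0$ and has $y$-degree less than $rs$. By Lemma \ref{lem:ydegree}, $f=f'$.

The partitions $\tilde\nu$ differ from the partitions $\kappa$, so this is a non-trivial linear relation among the products spanning $R_{r,s}$ in degree $n$. Hence the dimension of $R_{r,s}$ in that degree is less than the number of partitions of $n$. Since $n<(r+1)(s+1)$, every partition of $n$ lies in $\PP_{r,s}$. We conclude by Theorem \ref{thm:Q}.
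\end{proof}

\section{Necessary conditions for the Cohen--Macaulay property}

Throughout this section $\lambda$ is admissible and \emph{we assume that $R_\lambda=Q_\lambda$}. We apply Lemma \ref{lem:descent} to four kinds of subvectors.

\subsection{The distinct weights}

\begin{lemma}\label{lem:triple}
Among any three distinct weights of $\lambda$, one is the sum of the other two. Consequently, $\lambda$ has at most three distinct weights.
\end{lemma}
\begin{proof}
Let $\mu=(\mu_1,\mu_2,\mu_3)$ consist of distinct weights, none of which is the sum of the others. Let $E$ be the $2$-dimensional space of products of $\prod_{i<j}(x_i-x_j)^2$ with a translation invariant linear form. It lies in $Q_\mu$ and vanishes on the three hyperplanes. By Lemma \ref{lem:descent}, $E$ is contained in the component $V$ of degree $7$ of $R^0_\mu$. This component is spanned by $m_7$, $m_5m_2$, $m_4m_3$ and $m_3m_2^2$.

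For $i=1,2,3$, put $\tau_i=\mu_i/|\mu|$, $\sigma_i=\tau_i(1-\tau_i)$ and $\epsilon_i=1-2\tau_i$. Consider the point whose $i$-th coordinate is $1-\tau_i$ and whose other coordinates are $-\tau_i$. At this point $m_j=\sigma_i\big((1-\tau_i)^{j-1}-(-\tau_i)^{j-1}\big)$, whence
\[
m_7=\sigma_i\epsilon_i(1-4\sigma_i+3\sigma_i^2),\quad m_5m_2=\sigma_i\epsilon_i(\sigma_i-2\sigma_i^2),\quad m_3m_2^2=\sigma_i\epsilon_i\sigma_i^2.
\]
Our hypotheses and admissibility show that the $\sigma_i\epsilon_i$ are non-zero and that the $\sigma_i$ are distinct. So evaluation at these three points has rank $3$ on $V$, and its kernel has dimension at most $1$. This is impossible, because the kernel contains $E$.

Suppose now that $a=b+c$, $b$, $c$ and $d$ are four distinct weights. In the triple $\{a,b,d\}$, the relation $a=b+d$ would give $d=c$, and $b=a+d$ would give $c+d=0$. So $d=a+b$. In the same way $d=a+c$, a contradiction.
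\end{proof}

\begin{lemma}\label{lem:once}
If $\lambda$ has three distinct weights $a=b+c$, $b$ and $c$, then $a$ occurs only once.
\end{lemma}
\begin{proof}
Otherwise $\lambda$ has the subvector $\mu=(a,a,b,c)$, whose variables we call $x_1,x_2,y,z$. None of $2a$, $a+b$, $a+c$ is a weight of $\lambda$: for instance, $2a=b$ would give $a+c=0$. By Lemma \ref{lem:descent}, every element of $Q_\mu$ vanishing on $y=z$ lies in $R_\mu$.

There are $8$ partitions of $9$ with no part equal to $1$, and $2$ of them have all parts at most $3$. Restriction to $y=z$ maps $R_\mu^0$ onto $R^0_{(a,a,a)}=\CC[m_2,m_3]$. So its kernel has dimension at most $6$ in degree $9$. We reach a contradiction by finding $7$ independent elements in this kernel.

Put $e=y-z$. Let $V$ be the space of translation invariant forms of degree $7$ that are symmetric in $x_1,x_2$. Its dimension is $8+6+4+2=20$. Let $D_1=b\partial_{x_1}-a\partial_y$ and $D_2=c\partial_{x_1}-a\partial_z$. For $F\in V$ and $f=e^2F$ we have $D_1f=eF_1$ on $x_1=y$ and $D_2f=-eF_2$ on $x_1=z$, where
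\[
F_1=(eD_1F-2aF)|_{x_1=y},\qquad F_2=(-eD_2F-2aF)|_{x_1=z}.
\]
If $F_1=F_2=0$, then $f\in Q_\mu$. So it is enough to show that the linear map $F\mapsto(F_1,F_2)$ has rank at most $13$.

As translation invariant coordinates we take $e$ and
\[
h=x_1-\frac{by+cz}{a},\qquad v=x_2-\frac{ax_1+by+cz}{2a}.
\]
The derivation $D_1$ sends $(e,h,v)$ to $(-a,2b,0)$, and $D_2$ sends it to $(a,2c,0)$. We have $h=ce/a$ on $x_1=y$, and $h=-be/a$ on $x_1=z$. Thus $(F_1,F_2)$ lies in the $16$-dimensional space of pairs of forms of degree $7$ in $e$ and $v$. Writing $F=\alpha v^7+(\beta e+\beta'h)v^6+\cdots$, we find
\[
F_1\equiv F_2\equiv-2a\alpha v^7+\big(2(b-c)\beta'-3a\beta\big)ev^6\pmod{e^2}.
\]
This gives two linear conditions on $(F_1,F_2)$.

For a third one, let $D_2'=c\partial_{x_2}-a\partial_z$, and evaluate the identity $D_2'D_1f=D_1D_2'f$ at a point with $x_1=y\neq x_2=z$. Since $D_2'$ is tangent to $x_1=y$, the left hand side is the linear functional $D_2'(eF_1)$ of $F_1$. Likewise, by symmetry in $x_1,x_2$, the right hand side is a linear functional of $F_2$. The first functional is non-zero on $F_1=e^6(x_2-z)$, because $D_2'(x_2-z)=a+c\neq0$. The pair $(e^6(x_2-z),0)$ satisfies the first two conditions, so the third is independent of them. The rank is therefore at most $13$.
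\end{proof}

\subsection{The ratio of the weights}

\begin{lemma}\label{lem:two}
Let $\lambda=(a^r,b^s)$ with $a/b\notin\{1,2,1/2\}$. Then $ia\neq jb$ for all $1\leq i\leq r$ and $1\leq j\leq s$.
\end{lemma}
\begin{proof}
Suppose $ia=jb$, and let $\mu=(a^i,b^j)$. No sum of two weights of $\lambda$ is a weight of $\lambda$. Hence $Q_\mu=Q_{i,j}$, and this algebra equals $R_\mu$ by Lemma \ref{lem:descent}. The points $(x;y)=(0^i;1^j)$ and $(1^i;0^j)$ have the same weighted divisor, so $R_\mu$ does not separate them. However, $\Pi^2e_1(x)\in Q_{i,j}$ does.
\end{proof}

\begin{lemma}\label{lem:three}
Let $\lambda=(a+b,a^r,b^s)$ with $a\neq b$ and $r,s\geq1$. Then $ia\neq jb$ for all $1\leq i\leq r+1$ and $1\leq j\leq s+1$.
\end{lemma}
\begin{proof}
Otherwise, after rescaling, $a=p$ and $b=q$ are coprime positive integers with $q\leq r+1$ and $p\leq s+1$. Exchanging $(a,r)$ with $(b,s)$ if necessary, we may assume $q\geq2$. Put $s'=\max(p,2)$ and $\mu=(a+b,a^{q-1},b^{s'-1})$.

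No sum of two entries of $\mu$ equals $a$ or $b$. Indeed, $2b=a$ would give $q=1$, and if $2a=b$ then $q=2$, so $a$ occurs only once in $\mu$. By Lemma \ref{lem:descent}, $Q_\mu=R_\mu$.

Let $f\in Q_{q,s'}$, and let $\bar f$ be its restriction to $x_1=y_1=t$, where $t$ has weight $a+b$. We claim that $\bar f\in Q_\mu$. Condition (Q1) for the pair $x_2,y_2$ is inherited from $f$. On $x_1=y_1=x_2$ we have $\partial_{x_1}f=\partial_{x_2}f$ and $a\partial_{y_1}f=b\partial_{x_1}f$. Hence $a\partial_t\bar f=(a+b)\partial_{x_2}\bar f$, which is (Q1) for the pair $t,x_2$. The pair $t,y_2$ is treated in the same way. Condition (Q2) says that $f|_{x_1=y_1,\,x_2=y_2}$ is symmetric in $x_1$ and $x_2$, which is clear. This proves the claim.

Since $R_\mu$ is the restriction of $R_{q,s'}$, Lemma \ref{lem:kernel} now gives
\[
Q_{q,s'}=R_{q,s'}+\Pi^2A_{q,s'}.
\]
So $Q_{q,s'}$ and $R_{q,s'}$ agree in all degrees less than $2qs'$. By Proposition \ref{prop:failure} they differ in degree $qs'+q+p$, and it remains to check that $q+p<qs'$. If $p=1$, this reads $q+1<2q$. If $p\geq2$, it reads $(p-1)(q-1)>1$, which holds because $p$ and $q$ are coprime.
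\end{proof}

\section{List of Cohen--Macaulay strata}

\subsection{Weighted power sums}

We can now answer the question in Section \ref{sec:basic}.

\begin{theorem}\label{thm:main}
For an admissible vector $\lambda$ the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $R_\lambda$ is Cohen--Macaulay.
\item $R_\lambda$ satisfies $(S_2)$.
\item $R_\lambda=Q_\lambda$.
\item Up to reordering, $\lambda$ is one of the following:
\begin{enumerate}[label=(\roman*)]
\item $(a^r)$ or $((2b)^r,b^s)$;
\item $(a^r,b^s)$, with $r,s\geq1$ and $ia\neq jb$ for all $1\leq i\leq r$, $1\leq j\leq s$;
\item $(a+b,a^r,b^s)$, with $r,s\geq1$ and $ia\neq jb$ for all $1\leq i\leq r+1$, $1\leq j\leq s+1$.
\end{enumerate}
\end{enumerate}
In case (ii) the Hilbert series of $R_\lambda$ is $H_{r,s}(u)$. In case (iii) it is
\[
H_{r+1,s+1}(u)-\frac{u^{2(r+1)(s+1)}}{(u)_{r+1}(u)_{s+1}}.
\]
\end{theorem}
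\begin{proof}
Clearly (a) implies (b), and (b) implies (c) by Proposition \ref{prop:S2}. Assume (c). By Lemmas \ref{lem:triple} and \ref{lem:once}, either $\lambda$ has at most two distinct weights, or $\lambda=(a+b,a^r,b^s)$ with $a\neq b$ and $r,s\geq1$. Lemmas \ref{lem:two} and \ref{lem:three} then give (d). It remains to show that (d) implies (a).

(i) The algebra $R_{(a^r)}$ is a polynomial ring. Let $n=2r+s$. By \cite[Proposition 3.11]{EGL}, the union of the $S_n$-translates of the subspace $x_1=x_2,\ \ldots,\ x_{2r-1}=x_{2r}$ of $\CC^n$ is Cohen--Macaulay. Hence so is its ring of $S_n$-invariant functions, which is $R_{(2^r,1^s)}$.

(ii) Combine Corollary \ref{cor:generation} with Theorem \ref{thm:Q}.

(iii) The vector $(a^{r+1},b^{s+1})$ is admissible, because every $ia+jb$ with $1\leq i\leq r+1$ and $1\leq j\leq s+1$ is a subsum of $\lambda$. By Corollary \ref{cor:generation} and Lemma \ref{lem:kernel} there is an exact sequence
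\[
0\longrightarrow\Pi^2A_{r+1,s+1}\longrightarrow Q_{r+1,s+1}\longrightarrow R_\lambda\longrightarrow0.
\]
The first two terms have depth $r+s+2$, the second one by Theorem \ref{thm:Q}. So $\depth R_\lambda\geq r+s+1=\dim R_\lambda$. The sequence also gives the Hilbert series.
\end{proof}

\begin{corollary}
Let $\lambda$ be a partition of $n$. The coincident root locus of type $\lambda$, in the projective space of binary forms of degree $n$, has Cohen--Macaulay local rings if and only if $\lambda$ occurs in Theorem \ref{thm:main}(d).
\end{corollary}
\begin{proof}
It is covered by the $\mathrm{SL}_2$-translates of its open subset $\Spec R_\lambda$ of monic polynomials.
\end{proof}

\begin{example}
{\rm For $n\leq5$ all coincident root loci are Cohen--Macaulay. For $n=6$ the exceptions are $(3,1,1,1)$ and $(3,2,1)$. The loci of types $(4,3,1)$ and $(5,3,2)$ are Cohen--Macaulay, while those of types $(3,3,2,1)$ and $(5,3,2,2)$ are not.}
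\end{example}

\subsection{Jordan strata in classical types}

We return to the notation of Section \ref{sec:jordan}. We will use that the Cohen--Macaulay property and $(S_2)$ both ascend and descend along flat surjective morphisms with Cohen--Macaulay fibres \cite[\S23]{Mat}.

\begin{theorem}\label{thm:strata}
Let $\mathcal G$ be a simple Lie algebra, or a simply connected simple group, of classical type. A Jordan stratum $X(L)\subset\mathcal G/\!/G$ is Cohen--Macaulay if and only if it satisfies $(S_2)$, if and only if $\lambda(L)$ is empty or occurs in Theorem \ref{thm:main}(d).
\end{theorem}
\begin{proof}
Put $\lambda=\lambda(L)$. If $\lambda$ is empty, $X(L)$ is a point. Otherwise we show that each of the two properties holds for $X(L)$ if and only if it holds for $R_\lambda$. We use repeatedly the following observation. If $\delta$ divides all the $\lambda_i$, then $R_\lambda=R_{\lambda/\delta}$ contains the coefficients of $\prod_i(t-x_i)^{\lambda_i/\delta}$.

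\smallskip\noindent\textbf{Type $A$.} For $\mathcal G=\g$ we have $\Spec R_\lambda\simeq X(L)\times\CC$.

For $\mathcal G=G$, let $\delta=\gcd(\lambda_i)$ and $E=\prod x_i^{\lambda_i/\delta}\in R_\lambda$. The image of $L$ in $T$ is a component of the locus $\prod x_i^{\lambda_i}=1$, so it is given by $E=\omega$ for a root of unity $\omega$. Let $Z=\Spec R_\lambda/(E-\omega)$. Since $E$ is homogeneous of positive degree, rescaling the variables gives a surjective \'etale map from $\CC^*\times Z$ to the open subset $\{E\neq0\}$ of $\Spec R_\lambda$. In particular $Z$ is reduced, so $Z=X(L)$. We conclude because the translates of $\{E\neq0\}$ cover $\Spec R_\lambda$.

\smallskip\noindent\textbf{Types $B$, $C$ and $D$.} It is enough to show that $\CC[X(L)]$ is a finite free $R_\lambda$-module.

Let $\mathcal G=\g$. The algebra $\CC[\h]^W$ is generated by the symmetric polynomials in the $v_j^2$, together with $\prod v_j$ in type $D$. The former restrict on $L$ to $R_\lambda$, in the variables $x_i=t_i^2$. The latter restricts to a multiple $\sigma$ of $\prod t_i^{\lambda_i}$, and $\sigma^2\in R_\lambda$. If $\sigma=0$ or all $\lambda_i$ are even, then $\sigma\in R_\lambda$. Otherwise some $\lambda_i$ is odd, and $t_i\mapsto-t_i$ fixes $R_\lambda$ and changes the sign of $\sigma$. So $1,\sigma$ is a basis of $\CC[X(L)]$ over $R_\lambda$.

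Let $\mathcal G=G$. The algebra $\CC[T]^W$ is generated by the symmetric polynomials in the $\cos2\pi v_j$, together with $\prod\cos\pi v_j$ in types $B$ and $D$, and with $\prod\sin\pi v_j$ in type $D$. The symmetric polynomials restrict on $L$ to $R_\lambda$, in the variables $x_i=\cos2\pi t_i$. The other generators restrict to multiples $\sigma_+$ of $\prod(\cos\pi t_i)^{\lambda_i}$ and $\sigma_-$ of $\prod(\sin\pi t_i)^{\lambda_i}$. We set $\sigma_\pm=0$ if the corresponding generator is absent. In all cases $\sigma_\pm^2\in R_\lambda$.

If all $\lambda_i$ are even, then $\sigma_\pm$ is a multiple of $\prod(1\pm x_i)^{\lambda_i/2}$, so it lies in $R_\lambda$. If some $\lambda_i$ is odd, consider the substitutions $t_i\mapsto t_i+1$ and $t_i\mapsto-t_i$, which fix $R_\lambda$. The non-zero elements among $1,\sigma_+,\sigma_-,\sigma_+\sigma_-$ transform under them by distinct characters. Hence they form a basis of $\CC[X(L)]$ over $R_\lambda$.
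\end{proof}

\begin{corollary}\label{cor:regular}
Let $\mathcal G$ be as in Theorem \ref{thm:strata}, and let $J$ be a Jordan class of regular elements, with $\overline J/\!/G=X(L)$. Then $\overline J$ is Cohen--Macaulay if and only if it satisfies $(S_2)$, if and only if $\lambda(L)$ is empty or occurs in Theorem \ref{thm:main}(d).
\end{corollary}
\begin{proof}
The quotient map $\chi\colon\mathcal G\to\mathcal G/\!/G$ is flat and surjective. Each of its fibres is a reduced, irreducible complete intersection in which the regular elements form a dense orbit \cite{Ko,St}. Hence the scheme $\chi^{-1}(X(L))$ is reduced and irreducible. It contains $J$ as a dense subset, because $J$ is dense in the fibres over a dense subset of $X(L)$. So $\overline J\to X(L)$ is flat and surjective with Cohen--Macaulay fibres, and Theorem \ref{thm:strata} applies.
\end{proof}

\end{document}
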